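\documentclass[a4paper, 11pt]{article}
\usepackage[a4paper,hmargin={2.54cm,2.54cm},vmargin={3.17cm,3.17cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}

\begin{document}

\begin{center}
\Large \textbf{A short proof of the sharp large time decay for the Novikov--Veselov equation at negative energy with non-singular scattering data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We study the Cauchy problem for the Novikov--Veselov equation at negative energy with Schwartz initial data whose scattering data are non-singular. Kazeykina proved that the solution is $O(|t|^{-3/4}\ln|t|)$ uniformly in space and that the exponent $3/4$ is optimal. We give a short proof of both statements, and the proof also removes the logarithm. It consists of an exact formula for the solution and one integration by parts.

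\section{Introduction}
The Novikov--Veselov equation at negative energy is the system
\begin{equation}
\label{NV}
\partial_t v = 4\Re\bigl(4\partial_z^3 v+\partial_z(vw)-E\partial_z w\bigr),\qquad
\partial_{\bar z}w=-3\partial_z v,\qquad v=\bar v,\quad E<0,
\end{equation}
for functions $v$, $w$ of $t\in\R$ and $z=x_1+ix_2\in\C$. Here $\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$, $\partial_{\bar z}=\frac12(\partial_{x_1}+i\partial_{x_2})$, and $w$ vanishes at spatial infinity. This two-dimensional version of KdV goes back to \cite{M}, \cite{NV}. It is solved by the scattering transform for the operator $-\Delta+v$ at the fixed energy $E$. A rescaling allows us to take $E=-1$, which we do from now on.

The initial value $v_0=v(\cdot,0)$ is subject to the following conditions:
\begin{subequations}
\label{init}
\begin{align}
&\bullet\ v_0 \text{ is real and belongs to the Schwartz class } \mathcal S(\R^2),\\
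&\bullet\ \text{the exceptional set } \mathcal E \text{ of } v_0 \text{ (see Section \ref{ist}) is empty.}
\end{align}
\end{subequations}
No smallness is required. By $v(z,t)$ we always mean the solution produced from $v_0$ by the inverse scattering method. We prove that
\begin{equation}
\label{main}
|v(z,t)|\leqslant\frac{\const(v_0)}{(1+|t|)^{3/4}},\qquad z\in\C,\quad t\in\R
\end{equation}
(Theorem \ref{main_theorem}). We also prove that $|t|^{3/4}v(-18t,t)$ has a limit as $|t|\to\infty$, and that this limit is nonzero for some $v_0$ satisfying (\ref{init}) (Theorem \ref{opt_theorem}).

Estimate (\ref{main}) with an additional factor $\ln(3+|t|)$, together with the optimality of the exponent, is the main result of Kazeykina \cite{K1}. Her proof develops the scheme that Kazeykina and Novikov \cite{KN} introduced for transparent potentials at positive energy. The stationary points of the phase are classified and surrounded by discs. The linear term is estimated in four regimes, one of which is split into an infinite sequence of ranges. The nonlinear terms are expanded in a Neumann series and estimated by induction. Kazeykina and Mu\~noz \cite{KM} later used the same classification to obtain smoothing estimates for the linearized equation, with an arbitrarily small loss in the power of $t$.

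The proof below needs no classification, no division into cases and no series. It has two steps.
\begin{enumerate}
\item A duality argument expresses $v$ exactly through two integrals of the same form as the linear term. Each contains an extra factor $F$, and $F$ and $\nabla F$ are bounded in $L^\infty$ and $L^4$, respectively, uniformly in $z$ and $t$.
\item All such integrals are estimated by a single regularized integration by parts. The only property of the stationary points that we use is their symmetry in the unit circle.
\end{enumerate}

Several ingredients are borrowed. The cubic equation for the stationary points and the integration by parts in the complex variable come from \cite{KN}, \cite{K1}. The use of the vanishing of the amplitude on the unit circle, the line $z=-18t$ and the local coordinate of Section \ref{opt_lin} come from \cite{K1}. The similarity principle and the adjoint equation belong to the classical theory of generalized analytic functions \cite{V}, which was applied to this scattering problem in \cite{GN}. Expressing the variation of a scattering transform through products of eigenfunctions is a standard device; see \cite{NRT} for the Davey--Stewartson transform. None of the large time estimates in these works is used.

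\section{The scattering transform at energy $E=-1$}
\label{ist}
Here we collect the facts that define the solution. Double integrals are taken over $\C$ with respect to Lebesgue measure, $\|\cdot\|_p$ is the norm of $L^p(\C)$, and $T=\{|\lambda|=1\}$. The phase of the problem is the purely imaginary function
\begin{equation}
\label{phase}
S(\lambda,z,t)=2i\Im\left(\frac12\Bigl(\lambda\bar z+\frac z\lambda\Bigr)+t\Bigl(\lambda^3+\frac1{\lambda^3}\Bigr)\right),\qquad\lambda\in\C\setminus0 .
\end{equation}

The normalized Faddeev eigenfunction $\mu_0(\cdot,\lambda)$ of the potential $v_0$ solves
\begin{equation}
\label{direct}
\mu_0=1+g_\lambda*(v_0\mu_0),\qquad
g_\lambda(z)=-\frac1{(2\pi)^2}\iint\frac{e^{i(p_1x_1+p_2x_2)}\,dp_1dp_2}{|p|^2+i(\lambda\bar p+p/\lambda)},\quad p=p_1+ip_2 .
\end{equation}
The exceptional set $\mathcal E$ is the zero set of the modified Fredholm determinant of this equation. In other words, it consists of those $\lambda\neq0$ for which the homogeneous equation has a nontrivial solution. When $\mathcal E=\emptyset$, we put
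\begin{equation}
\label{data}
b(\lambda)=\frac1{(2\pi)^2}\iint e^{-S(\lambda,z,0)}v_0(z)\mu_0(z,\lambda)\,dx_1dx_2,\qquad
r(\lambda)=\frac{\pi\,\sgn(|\lambda|^2-1)}{\bar\lambda}\,b(\lambda).
\end{equation}
Conventions for $b$ in the literature differ by a real constant factor. Only $r$ enters the reconstruction of $v$.

Let $\Ca$ be the Cauchy transform,
\begin{equation*}
(\Ca h)(\lambda)=-\frac1\pi\iint\frac{h(\zeta)}{\zeta-\lambda}\,d\Re\zeta\,d\Im\zeta ,
\end{equation*}
and let $q=q(\lambda,z,t)=r(\lambda)e^{S(\lambda,z,t)}$. The inverse scattering solution is defined by
\begin{equation}
\label{inverse}
\mu=1+\Ca(q\bar\mu),\qquad \mu_{-1}(z,t)=\frac1\pi\iint q\bar\mu,\qquad v=-2\partial_z\mu_{-1}.
\end{equation}
Here $\mu$ is sought as a bounded function of $\lambda$, and $\mu_{-1}$ is the coefficient of $1/\lambda$ in its expansion at infinity.

\begin{theorem}[see \cite{GN}, \cite{N}, \cite{G}]
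\label{background}
Under conditions (\ref{init}), the restriction of $b$ to $\{|\lambda|\geqslant1\}$ is smooth up to the boundary and decays rapidly with all its derivatives, and
\begin{equation*}
b(-1/\bar\lambda)=b(\lambda),\qquad b(1/\bar\lambda)=\overline{b(\lambda)} .
\end{equation*}
Equations (\ref{inverse}) determine a real-valued function $v(z,t)$.
\end{theorem}

This is also the starting point of \cite{K1}; for formulas (\ref{data}) see \cite[Section 2]{K2}. It follows that $b$ is Lipschitz, that $b$ and $\nabla b$ decay rapidly at $0$ and at $\infty$, that $b(-\lambda)=\overline{b(\lambda)}$, and that $b(1)$ is real.

We work with the norms
\begin{equation*}
\|F\|_X=\|F\|_\infty+\|\nabla F\|_4,\qquad \|h\|_Y=\|h\|_1+\|h\|_4
\end{equation*}
and the corresponding spaces $X$, $Y$. Note that $r\in Y$ and $\|F_1F_2\|_X\leqslant\|F_1\|_X\|F_2\|_X$. For $h\in Y$ the function $\Ca h$ is continuous and tends to zero at infinity, and
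\begin{equation}
\label{cauchy}
\partial_{\bar\lambda}\Ca h=h,\qquad \|\Ca h\|_X\leqslant\const\,\|h\|_Y
\end{equation}
(see \cite[Chapter I]{V}). The bound for $\|\Ca h\|_\infty$ is H\"older's inequality, and the bound for $\|\nabla\Ca h\|_4$ is the Calder\'on--Zygmund theorem.

\section{Estimate for integrals of the linearized type}
\label{lin}
Call a function $f$ on $\C\setminus0$ \emph{admissible} if it is locally Lipschitz, vanishes on $T$, and satisfies
\begin{equation*}
|f(\lambda)|+|\nabla f(\lambda)|\leqslant C_N\bigl(|\lambda|+|\lambda|^{-1}\bigr)^{-N}\quad\text{for every }N.
\end{equation*}
For admissible $f$ and $F\in X$ we set
\begin{equation*}
I(f,F)=\iint f(\lambda)F(\lambda)e^{S(\lambda,z,t)}\,d\Re\lambda\,d\Im\lambda .
\end{equation*}
For example, replacing $\mu$ by $1$ in the formula for $\mu_{-1}$ gives the linear approximation
\begin{equation}
\label{vlin}
v_{\lin}=I(\beta,1),\qquad \beta(\lambda)=\bigl|1-|\lambda|^{-2}\bigr|\,b(\lambda),
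\end{equation}
and $\beta$ is admissible. The function $v_{\lin}$ is real, because $\lambda\mapsto-\lambda$ conjugates both $\beta$ and $S$.

For $t\neq0$ and $u=z/t$ we have
\begin{equation}
\label{derivative}
\partial_\lambda S=\frac{3t}{\lambda^4}\,Q(\lambda^2),\qquad Q(\xi)=\xi^3+\frac{\bar u}6\xi^2-\frac u6\xi-1 .
\end{equation}
Let $d(\xi)$ be the distance from $\xi$ to the set of zeros of $Q$.

\begin{lemma}
\label{cubic}
For all $u,\xi\in\C$,
\begin{equation*}
|Q(\xi)|\geqslant d(\xi)^3,\qquad |Q(\xi)|\geqslant d(\xi)\bigl(1-|\xi|\bigr)^2,\qquad d(\xi)\,|Q'(\xi)|\leqslant3|Q(\xi)| .
\end{equation*}
\end{lemma}
\begin{proof}
The first and third inequalities follow from $Q=(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3)$. Since $\xi^3\overline{Q(1/\bar\xi)}=-Q(\xi)$ and $Q(0)\neq0$, there are as many zeros strictly inside $T$ as strictly outside, counted with multiplicity. Hence each side contains at most one. So two of the factors $|\xi-\xi_j|$ are at least $|1-|\xi||$, and the remaining one is at least $d(\xi)$.
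\end{proof}

\begin{lemma}
\label{osc}
If $f$ is admissible, then for all $F\in X$, $z\in\C$ and $t\neq0$
\begin{equation*}
|I(f,F)|\leqslant\const(f)\left(\frac{\|F\|_\infty}{|t|^{3/4}}+\frac{\|\nabla F\|_4}{|t|^{7/8}}\right).
\end{equation*}
\end{lemma}

The proof is in Section \ref{proofs}. The constant does not depend on $F$, so $F$ may vary with $z$ and $t$. This is what lets us apply the lemma to the nonlinear problem.

\section{Estimate for the nonlinear problem}
\label{nonlin}
We need the following classical fact about generalized analytic functions. Its proof is recalled in Section \ref{proofs}.

\begin{lemma}[see \cite{V}]
\label{vekua}
Let $a\in Y$. The real-linear operator $m\mapsto m-\Ca(a\bar m)$ is invertible on the space $C_b$ of bounded continuous functions on $\C$. If $c$ is a constant with $|c|=1$, the solution of $m=c+\Ca(a\bar m)$ satisfies $\|m\|_X\leqslant M$, where $M$ depends only on $\|a\|_Y$.
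\end{lemma}

Put $c_1=1$, $c_2=-i$. Along with $\mu$, consider the solutions $m_1$, $m_2$ of the adjoint equations
\begin{equation}
\label{adjoint}
m_j=c_j-\Ca(\bar q\,\bar m_j),\qquad j=1,2 .
\end{equation}
Since $|q|=|r|$, Lemma \ref{vekua} gives
\begin{equation}
\label{uniform}
\|\mu\|_X+\|m_1\|_X+\|m_2\|_X\leqslant\const(v_0)\quad\text{for all } z,\ t .
\end{equation}

The part of $S$ that depends on $z$ equals $i(1-|\lambda|^{-2})(x_1\Im\lambda-x_2\Re\lambda)$. Therefore
\begin{equation}
\label{fj}
\partial_{x_j}q=-\pi f_je^S,\qquad f_1=-\frac{i\Im\lambda}{\bar\lambda}\,\beta,\qquad f_2=\frac{i\Re\lambda}{\bar\lambda}\,\beta .
\end{equation}
Both $f_1$ and $f_2$ are admissible, and $c_1f_1+c_2f_2=\beta$.

\begin{lemma}
\label{formula}
For all $z$ and $t$,
\begin{equation}
\label{exact}
v(z,t)=\Re\bigl(I(f_1,\bar\mu m_1)+I(f_2,\bar\mu m_2)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
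By the rapid decay of $r$, the map $z\mapsto q$ is $C^1$ with values in $Y$. By (\ref{cauchy}) and the invertibility in Lemma \ref{vekua}, the map $z\mapsto\mu$ is $C^1$ with values in $C_b$. Fix $j$ and write
\begin{equation*}
\nu=\partial_{x_j}\mu,\qquad h=\partial_{x_j}(q\bar\mu)=-\pi f_je^S\bar\mu+q\bar\nu .
\end{equation*}
Then $\nu=\Ca h$ and $\pi\,\partial_{x_j}\mu_{-1}=\iint h$. The Cauchy kernel is odd, so Fubini's theorem gives $\iint h_1\,\Ca h_2=-\iint h_2\,\Ca h_1$ for $h_1,h_2\in Y$. Using (\ref{adjoint}), we find
\begin{align*}
\pi c_j\,\partial_{x_j}\mu_{-1}&=\iint h\,\bigl(m_j+\Ca(\bar q\,\bar m_j)\bigr)=\iint hm_j-\iint\bar q\,\bar m_j\nu\\
&=-\pi I(f_j,\bar\mu m_j)+\iint\bigl(q\bar\nu m_j-\overline{q\bar\nu m_j}\bigr).
\end{align*}
The last integral is purely imaginary, so $\Re(c_j\partial_{x_j}\mu_{-1})=-\Re I(f_j,\bar\mu m_j)$. It remains to note that $v=-c_1\partial_{x_1}\mu_{-1}-c_2\partial_{x_2}\mu_{-1}$ and that $v$ is real.
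\end{proof}

\begin{theorem}
\label{main_theorem}
If $v_0$ satisfies (\ref{init}), then the inverse scattering solution of (\ref{NV}) with $E=-1$ obeys
\begin{equation*}
|v(z,t)|\leqslant\frac{\const(v_0)}{(1+|t|)^{3/4}},\qquad z\in\C,\quad t\in\R .
\end{equation*}
\end{theorem}
\begin{proof}
By (\ref{uniform}), the norms $\|\bar\mu m_j\|_X$ are bounded uniformly in $z$ and $t$. For $|t|\geqslant1$ apply Lemma \ref{osc} to (\ref{exact}). For $|t|\leqslant1$ use $|I(f,F)|\leqslant\|f\|_1\|F\|_\infty$.
\end{proof}

\section{Optimality of estimate (\ref{main})}
\label{opt}
Define the positive constant
\begin{equation*}
K=12^{-3/4}\,\Gamma\Bigl(\frac34\Bigr)\cos\frac{3\pi}8\int_0^{2\pi}\frac{|\cos\varphi|}{|\sin4\varphi|^{3/4}}\,d\varphi .
\end{equation*}

\begin{theorem}
\label{opt_theorem}
If $v_0$ satisfies (\ref{init}), then
\begin{equation*}
v(-18t,t)=\frac{K\,b(1)}{|t|^{3/4}}+o\bigl(|t|^{-3/4}\bigr),\qquad|t|\to\infty .
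\end{equation*}
There exist $v_0\in C_0^\infty(\R^2)$ satisfying (\ref{init}) for which $b(1)\neq0$.
\end{theorem}

We first obtain this asymptotics for $v_{\lin}$, then show that $v-v_{\lin}$ is of lower order, and finally exhibit the initial data.

\subsection{The linearized case}
\label{opt_lin}
For $z=-18t$ we have $Q(\xi)=(\xi-1)^3$, so the only stationary points are $\lambda=\pm1$. Let $\chi$ be a real smooth cutoff supported in a small disc around $1$ and equal to $1$ near this point. The part of (\ref{vlin}) with amplitude $(1-\chi(\lambda)-\chi(-\lambda))\beta$ is $O(|t|^{-1})$, by one integration by parts with $e^S=\partial_\lambda e^S/\partial_\lambda S$. The other two parts are complex conjugate. Thus
\begin{equation*}
v_{\lin}(-18t,t)=2\Re I(\chi\beta,1)+O(|t|^{-1}).
\end{equation*}

Near $\lambda=1$ we use the holomorphic coordinate
\begin{equation*}
\eta=(\lambda-1)\Bigl(\frac{\lambda^2+4\lambda+1}{\lambda^3}\Bigr)^{1/4},\qquad
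\eta^4=\lambda^3+\frac1{\lambda^3}-9\Bigl(\lambda+\frac1\lambda\Bigr)+16,\qquad \eta'(1)=6^{1/4}.
\end{equation*}
With $\eta=\rho e^{i\varphi}$ and $\tau=2t\sin4\varphi$ the phase is $S=i\tau\rho^4$, and
\begin{equation*}
I(\chi\beta,1)=\int_0^{2\pi}\!\!\int_0^\infty\Lambda(\rho,\varphi)\,\rho^2e^{i\tau\rho^4}\,d\rho\,d\varphi,\qquad
\Lambda=\Bigl|\frac{1-|\lambda|^{-2}}{\rho}\Bigr|\,\chi\,b\,\Bigl|\frac{d\lambda}{d\eta}\Bigr|^2 .
\end{equation*}
The quotient $(1-|\lambda|^{-2})/\rho$ is smooth in $(\rho,\varphi)$ up to $\rho=0$. Hence $\Lambda$ is Lipschitz, has compact support, and satisfies $\Lambda(0,\varphi)=2\cdot6^{-3/4}\,b(1)|\cos\varphi|$.

The function $G(s)=\int_0^sy^2e^{iy^4}dy$ is bounded and tends to $\frac14\Gamma(\frac34)e^{3\pi i/8}$ as $s\to+\infty$. For $\tau>0$ the inner integral equals
\begin{equation*}
-|\tau|^{-3/4}\int_0^\infty\partial_\rho\Lambda(\rho,\varphi)\,G\bigl(|\tau|^{1/4}\rho\bigr)\,d\rho ,
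\end{equation*}
and for $\tau<0$ the same holds with $\bar G$ in place of $G$. Since $|\sin4\varphi|^{-3/4}$ is integrable, dominated convergence gives
\begin{equation}
\label{lin_limit}
\lim_{|t|\to\infty}|t|^{3/4}v_{\lin}(-18t,t)=\frac12\,\Gamma\Bigl(\frac34\Bigr)\cos\frac{3\pi}8\int_0^{2\pi}\frac{\Lambda(0,\varphi)\,d\varphi}{|2\sin4\varphi|^{3/4}}=K\,b(1).
\end{equation}

\subsection{The nonlinear case}
We claim that
\begin{equation}
\label{to_one}
\|\mu-1\|_\infty\to0,\qquad\|m_j-c_j\|_\infty\to0\qquad\text{as }|t|\to\infty,\text{ uniformly in }z .
\end{equation}
Given $0<\kappa<1$, choose $r_\kappa\in C_0^\infty(\C\setminus(T\cup0))$ with $\|r-r_\kappa\|_Y\leqslant\kappa$. This function is admissible. Put $k_\kappa(\zeta)=\bar\zeta/(|\zeta|^2+\kappa^2)$. Then $k_\kappa\in X$, and by scaling $\|\zeta^{-1}-k_\kappa\|_{4/3}=\const\,\kappa^{1/2}$. In the equation $\mu-1=\Ca(re^S\bar\mu)$, replace first $r$ by $r_\kappa$ and then the Cauchy kernel by $k_\kappa$. By (\ref{cauchy}), (\ref{uniform}) and H\"older's inequality,
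\begin{equation*}
\mu(\lambda)-1=-\frac1\pi\,I\bigl(r_\kappa,\ \bar\mu\,k_\kappa(\cdot-\lambda)\bigr)+O(\kappa^{1/2})
\end{equation*}
uniformly in $\lambda$, $z$, $t$. For fixed $\kappa$, Lemma \ref{osc} shows that the first term tends to zero uniformly in $\lambda$ and $z$. Since $\kappa$ is arbitrary, this proves (\ref{to_one}) for $\mu$. The same argument applies to $m_j$, because $\bar q=\bar r\,e^{S(\lambda,-z,-t)}$.

By (\ref{exact}) and the identity $c_1f_1+c_2f_2=\beta$,
\begin{equation*}
v-v_{\lin}=\Re\sum_{j=1}^2I(f_j,\ \bar\mu m_j-c_j).
\end{equation*}
Lemma \ref{osc}, together with (\ref{uniform}) and (\ref{to_one}), shows that this is $o(|t|^{-3/4})+O(|t|^{-7/8})$, uniformly in $z$. In view of (\ref{lin_limit}), the first assertion of Theorem \ref{opt_theorem} follows.

For the second assertion we take a small potential. Small potentials are known to have no exceptional points \cite{N}, and we recall the standard argument in the case we need. Let $B=\{|z|\leqslant1/2\}$. For $h$ supported in $B$ and every $\lambda\neq0$,
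\begin{equation}
\label{green}
\|g_\lambda*h\|_{L^2(B)}\leqslant\|h\|_{L^2(B)} .
\end{equation}
Indeed, after a rotation we may assume $\lambda>0$. The denominator in (\ref{direct}) is then $(p_1+i\alpha)^2+s^2$, where $\alpha=\frac12(\lambda+\lambda^{-1})$ and $s^2=1+(p_2+\frac12(\lambda-\lambda^{-1}))^2$. By residues in $p_1$, the Fourier transform of $g_\lambda$ in $x_2$ is bounded by $1/s\leqslant1$. Plancherel's theorem gives
\begin{equation*}
\|(g_\lambda*h)(x_1,\cdot)\|_{L^2(\R)}\leqslant\int\|h(y_1,\cdot)\|_{L^2(\R)}\,dy_1\leqslant\|h\|_{L^2(B)},
\end{equation*}
which implies (\ref{green}).

Now let $v_0=\theta V$, where $V\in C_0^\infty$ is supported in $B$, $0\leqslant V\leqslant1$, $V\not\equiv0$, and $0<\theta\leqslant1/2$. By (\ref{green}), equation (\ref{direct}) is a contraction in $L^2(B)$ for every $\lambda$. Hence $\mathcal E=\emptyset$ and $\|\mu_0-1\|_{L^2(B)}=O(\theta)$. Since $S(1,z,0)=0$, formula (\ref{data}) gives
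\begin{equation*}
b(1)=\frac{\theta}{(2\pi)^2}\iint V+O(\theta^2),
\end{equation*}
which is nonzero for small $\theta$. Theorem \ref{opt_theorem} is proved.

\section{Proofs of Lemmas \ref{osc} and \ref{vekua}}
\label{proofs}

\begin{proof}[Proof of Lemma \ref{osc}]
Throughout, $Q$, $Q'$ and $d$ are evaluated at $\xi=\lambda^2$, and $C$ denotes constants depending only on $f$. Put
\begin{equation*}
\varepsilon=|t|^{-1/4},\qquad\delta=\bigl|1-|\lambda|^2\bigr|,\qquad D=\max(d,\varepsilon),\qquad\sigma=\bigl(|Q|^2+\varepsilon^6\bigr)^{1/2},\qquad H=\frac{\bar Q}{\sigma^2}.
\end{equation*}
Lemma \ref{cubic} gives $\sigma\geqslant D^3$ and $\sigma\geqslant d\delta^2$. Hence
\begin{equation}
\label{key}
\frac\delta\sigma\leqslant\frac1{(d\sigma)^{1/2}}\leqslant\frac1{d^{1/2}D^{3/2}} .
\end{equation}
The same lemma gives
\begin{equation*}
|H|\leqslant\frac1\sigma,\qquad|\partial_\lambda H|=\frac{2|\lambda|\,|Q|^2|Q'|}{\sigma^4}\leqslant\frac{6|\lambda|}{d\sigma} .
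\end{equation*}

By (\ref{derivative}),
\begin{equation*}
e^S=\frac{\varepsilon^6}{\sigma^2}\,e^S+\frac{\lambda^4H}{3t}\,\partial_\lambda e^S .
\end{equation*}
We insert this into $I(f,F)$ and integrate the second term by parts. There are no boundary terms, since $\lambda^4fFH$ belongs to $W^{1,4}_{\mathrm{loc}}(\C\setminus0)$ and decays rapidly at $0$ and $\infty$. The result is
\begin{equation*}
I(f,F)=\iint\Bigl(\frac{\varepsilon^6}{\sigma^2}\,fF-\frac1{3t}\,\partial_\lambda(\lambda^4fFH)\Bigr)e^S .
\end{equation*}
Because $f$ is admissible,
\begin{equation*}
|f|+|\lambda^5f|\leqslant C\delta|\lambda|^2,\qquad|\partial_\lambda(\lambda^4f)|\leqslant C|\lambda|^2,\qquad|\lambda^4f|\leqslant C\delta|\lambda|^{3/2}.
\end{equation*}
We apply H\"older's inequality to the term containing $\partial_\lambda F$ and recall that $|t|^{-1}=\varepsilon^4$. This yields
\begin{equation}
\label{two_terms}
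|I(f,F)|\leqslant C\varepsilon^4\|F\|_\infty\iint\Bigl(\frac{\varepsilon^2\delta}{\sigma^2}+\frac1\sigma+\frac\delta{d\sigma}\Bigr)|\lambda|^2
+C\varepsilon^4\|\nabla F\|_4\Bigl(\iint\Bigl(\frac\delta\sigma\Bigr)^{4/3}|\lambda|^2\Bigr)^{3/4}.
\end{equation}
Each of the three fractions in the first integral is at most $(dD)^{-3/2}$. For the third this is (\ref{key}). For the second it follows from $\sigma\geqslant D^3$. The first is at most the third, since $\varepsilon^2d\leqslant D^3\leqslant\sigma$.

The substitution $\xi=\lambda^2$, followed by polar coordinates around each of the three zeros of $Q$, shows that $\iint\Phi(d)|\lambda|^2\leqslant3\pi\int_0^\infty\Phi(s)\,s\,ds$ for every measurable $\Phi\geqslant0$. By this and (\ref{key}), the two integrals in (\ref{two_terms}) are bounded by absolute multiples of
\begin{equation*}
\int_0^\infty\frac{s\,ds}{s^{3/2}\max(s,\varepsilon)^{3/2}}=\frac3\varepsilon
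\qquad\text{and}\qquad
\int_0^\infty\frac{s\,ds}{s^{2/3}\max(s,\varepsilon)^2}=\frac9{4\varepsilon^{2/3}},
\end{equation*}
respectively. Therefore $|I(f,F)|\leqslant C\varepsilon^3\|F\|_\infty+C\varepsilon^{7/2}\|\nabla F\|_4$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vekua}]
Suppose that $m\in C_b$ satisfies $m=c+\Ca(a\bar m)$ with some $c\in\C$. Put $h=a\bar m/m$ where $m\neq0$, and $h=0$ elsewhere. Then $|h|\leqslant|a|$ and $\partial_{\bar\lambda}m=hm$. So $me^{-\Ca h}$ is an entire function that tends to $c$ at infinity, and by Liouville's theorem
\begin{equation*}
m=c\,e^{\Ca h}.
\end{equation*}
By (\ref{cauchy}), it follows that
\begin{equation*}
\|m\|_\infty\leqslant|c|\,e^{\const\|a\|_Y},\qquad\|\nabla m\|_4\leqslant\const\,\|a\|_Y\|m\|_\infty .
\end{equation*}
This is the required bound. Taking $c=0$, we see that the operator $m\mapsto m-\Ca(a\bar m)$ is injective.

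The functions $\Ca(a\bar m)$ with $\|m\|_\infty\leqslant1$ are bounded in $X$, hence equicontinuous. They are dominated by $|a|*|\lambda|^{-1}$, which tends to zero at infinity. Thus $m\mapsto\Ca(a\bar m)$ is compact on $C_b$, and the Fredholm alternative gives the invertibility.
\end{proof}

\begin{thebibliography}{NRT}

\bibitem[G]{G} P.G. Grinevich, Scattering transformation at fixed non-zero energy for the two-dimensional Schr\"odinger operator with potential decaying at infinity, Russian Math. Surveys 55 (2000), 1015--1083.

\bibitem[GN]{GN} P.G. Grinevich, S.P. Novikov, Two-dimensional ``inverse scattering problem'' for negative energies and generalized-analytic functions. I. Energies below the ground state, Funct. Anal. Appl. 22 (1988), 19--27.

\bibitem[K1]{K1} A.V. Kazeykina, A large time asymptotics for the solution of the Cauchy problem for the Novikov--Veselov equation at negative energy with non-singular scattering data, Inverse Problems 28 (2012), 055017; arXiv:1107.1150.

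\bibitem[K2]{K2} A.V. Kazeykina, Absence of solitons with sufficient algebraic localization for the Novikov--Veselov equation at nonzero energy, Funct. Anal. Appl. 48 (2014), 24--35; arXiv:1201.2758.

\bibitem[KM]{KM} A. Kazeykina, C. Mu\~noz, Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation, J. Funct. Anal. 270 (2016), 1744--1791; arXiv:1502.00968.

\bibitem[KN]{KN} A.V. Kazeykina, R.G. Novikov, A large time asymptotics for transparent potentials for the Novikov--Veselov equation at positive energy, J. Nonlinear Math. Phys. 18 (2011), 377--400; arXiv:1010.2897.

\bibitem[M]{M} S.V. Manakov, The method of the inverse scattering problem, and two-dimensional evolution equations, Uspekhi Mat. Nauk 31:5 (1976), 245--246.

\bibitem[NRT]{NRT} A. Nachman, I. Regev, D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, Invent. Math. 220 (2020), 395--451; arXiv:1708.04759.

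\bibitem[N]{N} R.G. Novikov, The inverse scattering problem on a fixed energy level for the two-dimensional Schr\"odinger operator, J. Funct. Anal. 103 (1992), 409--463.

\bibitem[NV]{NV} S.P. Novikov, A.P. Veselov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, Soviet Math. Dokl. 30 (1984), 588--591.

\bibitem[V]{V} I.N. Vekua, Generalized Analytic Functions, Pergamon Press, Oxford, 1962.

\end{thebibliography}

\end{document}
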